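\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill$\Box$\medskip}
\def\eps{\varepsilon}

\begin{document}

\title{\bf On the global stability of the \\ Landau--Levich film}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The thin film equation $h_t+[h^3h_{xxx}+\omega h]_x=0$ is studied on a
half-line, with height and curvature prescribed at the endpoint. It
describes a film that a moving wall draws out of a meniscus, and its
steady state is the profile of Landau and Levich. The main result is
that this driven flow has an exact Lyapunov functional, whose unique
minimizer is the Landau--Levich profile. Two consequences follow for
initial data of arbitrary size. First, whatever the initial thickness
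far from the meniscus, the deposited film converges in the mean to the
Landau--Levich thickness. Second, if the data approach that thickness at
infinity, then the solution converges uniformly to the Landau--Levich
profile, at an exponential rate on bounded sets.
\end{abstract}

\section{Introduction}

A solid that is pulled out of a wetting liquid carries a film with it.
At low speed, the thickness of the film is set in a short region next to
the meniscus, where surface tension competes with viscous drag. In the
lubrication approximation, with no slip at the wall, the height $h(x,t)$
in that region satisfies
\begin{equation}\label{eq:dim}
h_t+\bigl[h^3h_{xxx}+\omega h\bigr]_x=0\quad (x>0)\,,\qquad
h(0,t)=h_m\,,\quad h_{xx}(0,t)=\kappa\,.
\end{equation}
Here $\omega>0$ is the speed of the wall. The meniscus is represented by
its height $h_m>0$ and its curvature $\kappa>0$. These are the pressure
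boundary conditions of~\cite{BBDK,CENV}. They leave the flux through
$x=0$ free, so that the flow itself decides how much liquid is withdrawn.

A steady film of thickness $d$ solves $h^3h_{xxx}=\omega(d-h)$. If we
measure $h$, $x$, and $t$ in units of $d$, $d\omega^{-1/3}$, and
$d\omega^{-4/3}$, this becomes
\begin{equation}\label{eq:LL}
h^3h_{xxx}=1-h\,.
\end{equation}
Up to translation, exactly one solution of Eq.~(\ref{eq:LL}) decreases
from $\infty$ to $1$. Let $-p(h)$ and $r(h)$ be its slope and curvature
at height $h$. The function $r$ increases from $r(1)=0$ to a limit
$\kappa_0\approx0.643$. The boundary conditions in Eq.~(\ref{eq:dim})
therefore single out one thickness,
\begin{equation}\label{eq:law}
d=r(H)\,\frac{\omega^{2/3}}{\kappa}\,,\qquad\mbox{where $H>1$ solves}\quad
H\,r(H)=h_m\,\kappa\,\omega^{-2/3}\,.
\end{equation}
As $\omega\to0$ this gives $d\sim\kappa_0\,\omega^{2/3}/\kappa$, the law
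of Landau and Levich~\cite{LL}, which also governs Bretherton's
bubble~\cite{Breth}. With this value of $d$, the problem takes the form
\begin{equation}\label{eq:PDE}
h_t+\bigl[h^3h_{xxx}+h\bigr]_x=0\quad(x>0)\,,\qquad
h(0,t)=H\,,\quad h_{xx}(0,t)=r(H)\,.
\end{equation}
The parameter $H>1$ is arbitrary and will be fixed throughout. We write
$h^*$ for the decreasing solution of Eq.~(\ref{eq:LL}) with $h^*(0)=H$.

The same equation appears in Pukhnachov's model~\cite{Pukh} for a film on
a rotating cylinder,
\begin{equation}\label{eq:cyl}
u_t+\bigl[u^3(u_{\theta\theta\theta}+u_\theta-\sin\theta)+\omega u\bigr]_\theta=0\,.
\end{equation}
For $\omega=0$, Burchard, Chugunova, and Stephens~\cite{BCS1,BCS2} showed
that the energy is minimized by a hanging drop, which ends with zero
slope and positive curvature $\kappa$, and they studied the convergence of
solutions to it. Slow rotation pulls a film out of the edge of this drop.
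On the Landau--Levich scale the terms $u_\theta-\sin\theta$ are formally
negligible, and the equation in~(\ref{eq:dim}) remains; see~\cite{AHS} for
related asymptotics of steady flows. The question raised in~\cite{BCS1},
whether steady states attract all solutions and when they do so
exponentially, is much harder once the wall moves. The wall does work on
the liquid, and the energy is no longer monotone.

Fourth order equations have no comparison principle, so statements about
large data depend on monotone functionals. The basic ones are the surface
energy and the entropies of Bernis and Friedman~\cite{BF}, Beretta,
Bertsch, and Dal Passo~\cite{BBD}, and Bertozzi and Pugh~\cite{BP}. They
yield convergence to flat films, to droplets, and to self-similar
solutions~\cite{BBD,BP,BCS2,CT}, in each case for a gradient flow. Hilder
and Jansen~\cite{HJ} recently found higher order entropies that exclude
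rupture of undriven periodic films. Stability theorems for traveling
waves~\cite{GIM} and for a meniscus with a contact point~\cite{GV} treat
other problems and require small perturbations. For the Landau--Levich
film, the literature known to us consists of steady analysis, formal
asymptotics, and computations; see~\cite{BCMOZ,Snoeijer} and their
references. We know of no earlier proof of its stability, even under small
perturbations.

We consider initial data that satisfy
\begin{equation}\label{eq:data}
h_0\ge0\,,\qquad h_0(0)=H\,,\qquad
\|h_0-h_\infty\|_{H^1}+\int_{\{h_0<h_\infty/2\}}\frac{dx}{h_0}<\infty
\end{equation}
for some constant $h_\infty>0$. A {\em classical solution} is a positive
solution of Eq.~(\ref{eq:PDE}) such that $h-h_\infty$ is continuous in
time with values in $H^4(0,\infty)$. A {\em generalized solution} is a
limit of solutions of the regularized problems described in
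Section~\ref{sec:conv}, in the manner of~\cite{BF}. Generalized solutions
exist for all time. We do not claim that they are unique; our results
apply to each of them.

The key observation is that
\begin{equation}\label{eq:F}
F(h)=\int_0^\infty \frac12h_x^2+G(h)\,dx\,,\qquad
G(h)=\frac12\,p(h)^2\quad\mbox{for } h\ge1\,,
\end{equation}
with a suitable continuation of $G$ to $h<1$, decreases along solutions;
see Theorem~\ref{thm:lyap}. The form of $F$ is suggested by the familiar
completion of the square for transition layers~\cite{MM}, which makes
$h^*$ its minimizer. It turns out that $\int G(h)$ is an entropy of the
type used in~\cite{BBD,BP}. We must then show that the dissipation of
energy and entropy together always pays for the work done at the boundary.
The two are equal at $h^*$, so this requires an inequality with a sharp
constant. We prove it by adding an exact derivative and completing
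squares, in the spirit of~\cite{JM}. Here the coefficients are built from
the profile itself, and the identity is used only on the first convex arc
of $h$.

Theorem~\ref{thm:law} derives the Landau--Levich law from the dynamics.
For every $h_\infty>0$ and all data in Eq.~(\ref{eq:data}), the film on
the part of the wall that has emerged by time $t$ satisfies
$$
\frac1t\int_0^t|h(x,t)-1|\,dx\le C\,t^{-1/8}\,.
$$
Theorem~\ref{thm:stab} shows that $h^*$ attracts all solutions with
$h_\infty=1$, uniformly on the half-line and exponentially on bounded sets.

All results concern Eq.~(\ref{eq:dim}), for arbitrary positive $\omega$,
$h_m$, and $\kappa$. We do not justify the passage from
Eq.~(\ref{eq:cyl}) to Eq.~(\ref{eq:dim}), and we comment on that problem
at the end.

\section{Construction of the Lyapunov functional}\label{sec:lyap}

The first task is to understand the profile. The equilibrium $h=1$ of
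Eq.~(\ref{eq:LL}) has the eigenvalues $-1$ and $e^{\pm i\pi/3}$, so its
stable manifold is an analytic curve. On one branch, $h>1$, $h_x<0$, and
$h_{xx}>0$. These signs persist as $x$ decreases, because $h_{xxx}$ is
negative and bounded, and thus $h\to\infty$ as $x\to-\infty$. It follows
that $p$ is analytic on $[1,\infty)$, with $p(1)=0$, $p'(1)=1$, and
$r=pp'>0$ for $h>1$. We set $g(h)=(h-1)/p(h)$. Then $g(1)=1$, and
Eq.~(\ref{eq:LL}) says that
\begin{equation}\label{eq:pg}
gp=h-1\,,\qquad r'=p'^2+pp''=\frac{g}{h^3}\,.
\end{equation}

\begin{lemma}[Shape of the profile.]\label{lem:g}
We have $g'(1)=\frac37$. For $h>1$, the quantities $\nu=g'p$ and
$b=-1-gg''/g'^2$ satisfy
$$
0<\nu<\frac12\,,\qquad 0<b<\frac{1-\nu}2\,.
$$
In particular $g$ is increasing and concave. Moreover,
$h^{3/7}<g(h)<h^{1/2}$.
\end{lemma}

\begin{proof}
Differentiating $gp=h-1$ gives $gp'=1-\nu$ and $gp''=-2g'p'-g''p$. The
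second relation in Eq.~(\ref{eq:pg}), multiplied by $g^2$, becomes
$g^3/h^3=(1-\nu)(1-3\nu)-gg''p^2$. Its derivative at $h=1$ reads
$3g'(1)-3=-4g'(1)$, so $g'(1)=\frac37$. With $z=1-2\nu$ we have
\begin{equation}\label{eq:mu}
\frac{g^3}{h^3}=z^2+b\nu^2\,.
\end{equation}
Define $c$ by $\nu c=7-3g/(hg')$. Both $b$ and $c$ are analytic at $h=1$.
Let $\partial=(h-1)\frac d{dh}$. Differentiating, in turn, the definition
of $\nu$, Eq.~(\ref{eq:mu}), and the definition of $c$, we obtain
\begin{align*}
\partial\nu&=\nu(z-b\nu)\,,\\
\partial b&=cz^2-6zb+b\nu(2b-4+\nu c)\,,\\
\partial c&=\tfrac13(7-\nu c)(1-\nu c)-cz-b(7-2\nu c)\,.
\end{align*}
The left hand sides vanish at $h=1$, which gives $b(1)=\frac7{39}$ and
$c(1)=\frac{14}{13}$. For $h$ slightly larger than $1$, therefore,
$$
0<\nu<\tfrac12\,,\qquad 0<b<\tfrac{1-\nu}2=\tfrac{1+z}4\,,\qquad b<c<\tfrac73\,.
$$
Suppose that one of these inequalities fails for the first time at some
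$h>1$. We cannot have $\nu=0$ there, since $\partial\log\nu$ is bounded.
If $\nu=\frac12$, then $\partial\nu=-g^3/h^3<0$ by Eq.~(\ref{eq:mu}), which
is impossible. Hence $0<z<1$, and four cases remain.
\begin{itemize}
\item If $c=\frac73$, then
$\partial c\le\frac73\nu\,(\frac79\nu-\frac23)<0$.
\item If $b=\frac{1+z}4$, then
$\partial(b+\frac\nu2)\le\frac73z^2-\frac32z(1+z)+\frac z4<0$.
\item If $c=b$, then, because $\nu b\le\frac18$ and
$(1+z)(5-3z+z^2)\le6$,
$$
\partial(c-b)=\tfrac13(7-\nu b)(1-\nu b)-b(5-3z+z^2)-\nu^2b^2
\ge2-\tfrac32-\tfrac1{64}>0\,.
$$
\item If $b=0<c$, then $\partial b=cz^2>0$.
\end{itemize}
In each case the vector field points into the region, a contradiction.
Finally, $c>0$ means that $hg'/g>\frac37$, and $b>0$ means that $g^2$ is
concave, so that $g^2\le1+\frac67(h-1)<h$.
\end{proof}

The lemma shows that $\kappa_0=\int_1^\infty gh^{-3}\,dh$ lies between
$\frac7{11}$ and $\frac23$. We continue $g$ by
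$$
g(h)=1+\tfrac37(h-1)-\tfrac19(h-1)^2\,,\qquad 0\le h\le1\,.
$$
Then $g$ is of class ${\cal C}^{1,1}$, increasing, and concave on
$[0,\infty)$, with
\begin{equation}\label{eq:gprop}
\tfrac25\le g\le(1+h)^{1/2}\,,\qquad g'^2\le 5g\,|g''|\,.
\end{equation}
On $[0,1]$ we have $g'\ge\frac37$. We also have $g\ge h^{3/7}$ there, since
the difference is convex and has a double zero at $h=1$.

In preparation for Section~\ref{sec:conv}, we allow the mobility $h^3$ in
Eq.~(\ref{eq:PDE}) to be replaced by any smooth positive function $f$ on
$(0,\infty)$ such that
\begin{equation}\label{eq:f}
f(h)=h^3\ \mbox{ for } h\ge\eps\,,\qquad 3\le\frac{hf'(h)}{f(h)}\le4\,,
\end{equation}
where $\eps\le2^{-8}$. This includes $f(h)=h^3$. No constant below depends
on $f$ unless we say so. Define $G$ by
$$
G''=\frac gf\,,\qquad G(1)=G'(1)=0\,.
$$
For $h\ge1$, Eq.~(\ref{eq:pg}) gives $G'=r$ and $G=\frac12p^2$, as required
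in Eq.~(\ref{eq:F}). The dissipation density of $F$ will be
$$
L=f(h)\,h_{xxx}^2+g(h)\,h_{xx}^2-\tfrac13g''(h)\,h_x^4\,,
$$
a sum of three nonnegative terms. It satisfies
\begin{equation}\label{eq:Z}
L=fh_{xxx}^2-g\,h_xh_{xxx}+Z_x\,,\qquad Z=g\,h_xh_{xx}-\tfrac13g'h_x^3\,.
\end{equation}
We abbreviate $s=-h_x$, $\sigma=h_{xx}$, and $s_0=s(0)$.

\begin{lemma}[Dissipation identity.]\label{lem:id}
Along a classical solution with $h_\infty=1$,
$$
\frac d{dt}F(h)=-D(h)\,,\qquad D(h):=\int_0^\infty L\,dx-B(s_0)\,,
$$
where $B(s_0)=g\,r\,s_0-\frac13g's_0^3+\frac12(p^2-s_0^2)$, with $g,g',p,r$
evaluated at $H$.
\end{lemma}

\begin{proof}
The function $\mu=G'(h)-h_{xx}$ vanishes at $x=0$, and so does $h_t$.
Therefore
$$
\frac d{dt}F(h)=\int_0^\infty\mu\,h_t\,dx
=\int_0^\infty\mu_x\,fh_{xxx}\,dx-\int_0^\infty\mu\,h_x\,dx\,.
$$
By Eq.~(\ref{eq:Z}), the first term on the right equals $-\int L\,dx-Z(0)$.
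Since $\mu h_x=(G(h)-\frac12h_x^2)_x$, the second contributes
$\frac12(p^2-s_0^2)$.
\end{proof}

To bound $\int L$ from below, we look for a function of the form
$$
W=a\,\sigma^2-\tfrac13g'(h)\,s^3\,,\qquad a=a_0(h)-a_1(h)\,s\,,\quad a_1\ge0\,,
$$
such that $L+W_x\ge0$. Using $h_x=-s$ and $s_x=-\sigma$, we find for
$h\ge2^{-8}$ that
\begin{equation}\label{eq:squares}
L+W_x=h^3\Bigl(\sigma_x+\frac{a\sigma}{h^3}\Bigr)^2
+\sigma\bigl(\sqrt{a_1}\,\sigma-\sqrt{g'}\,s\bigr)^2+Q(h,s)\,\sigma^2\,,
\end{equation}
where
$$
Q=g+2s\sqrt{g'a_1}-s\,(a_0'-a_1's)-\frac{a^2}{h^3}\,.
$$
The middle term in Eq.~(\ref{eq:squares}) is nonnegative wherever $h$ is
convex. For $h\ge1$, the requirement that both squares vanish on $h^*$
leaves no choice but
\begin{equation}\label{eq:a}
a=\frac g{p'}-\frac{g'}{p'^2}\,(s-p)\,.
\end{equation}
At $h=1$ this equals $1-\frac37s$. For smaller $h$ we take
$a=a_0(h)(1-\frac37s)$, with
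$$
a_0(h)=h^{12/7}\ \mbox{ on } [2^{-7},1]\,,\qquad
a_0(h)=\tfrac1{16}(h-2^{-8})\ \mbox{ on } [2^{-8},2^{-7}]\,.
$$
Then $a_0$ and $a_1$ are nonnegative, continuous, and piecewise smooth.

\begin{lemma}[Positivity of the remainder.]\label{lem:Q}
We have $Q(h,s)\ge0$ if $h\ge1$, and also if $2^{-8}\le h\le1$ and
$0\le s\le\frac73$. In particular, $a_0^2\le h^3g$.
\end{lemma}

\begin{proof}
Let $h\ge1$, so that $a_1=g'/p'^2$. Inserting Eq.~(\ref{eq:a}) gives
$$
Q=g+s\,\frac{gp''}{p'^2}+a_1'\,s(s-p)
-\frac1{h^3}\Bigl(\frac g{p'}-a_1(s-p)\Bigr)^2\,,
$$
a quadratic polynomial in $s$. By Eq.~(\ref{eq:pg}),
\begin{align*}
Q(h,p)&=\frac g{p'^2}\Bigl(p'^2+pp''-\frac g{h^3}\Bigr)=0\,,\\
Q_s(h,p)&=\frac{gp''}{p'^2}+p\,a_1'+\frac{2g'}{p'^3}\bigl(p'^2+pp''\bigr)
=\frac{(gp)''}{p'^2}=0\,.
\end{align*}
Hence $Q=(a_1'-a_1^2/h^3)(s-p)^2$. Since $a_1=g'g^2/(1-\nu)^2$, the
equation for $\partial\nu$ and Eq.~(\ref{eq:mu}) yield
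\begin{align*}
a_1'-\frac{a_1^2}{h^3}
&=\frac{g'a_1}{g}\Bigl(1-b+\frac{2(z-b\nu)}{1-\nu}
-\frac{z^2+b\nu^2}{(1-\nu)^2}\Bigr)\\
&=\frac{g'a_1}{g}\cdot\frac{(1-\nu)^2+z-b}{(1-\nu)^2}\,.
\end{align*}
This is positive by Lemma~\ref{lem:g}.

Let $h\le1$ and $y=\frac37s\in[0,1]$. Because $g'\ge\frac37$,
$$
Q\ge g+2y\sqrt{a_0}-\tfrac73a_0'\,y(1-y)-\frac{a_0^2}{h^3}(1-y)^2\,.
$$
For $h\ge2^{-7}$, put $w=h^{1/7}$. From $g\ge w^3$ and
$1-(1-y)^2\ge2y(1-y)$ we get
$$
Q\ge2y(1-y)\,(w^6-2w^5+w^3)=2y(1-y)\,w^3(1-w)(1+w-w^2)\ge0\,.
$$
For $h\le2^{-7}$ we have $a_0\le h/32$, and
$Q\ge\frac25-\frac7{192}-\frac14>0$. The last assertion is the case $s=0$.
\end{proof}

The next lemma is the sharp inequality. We state it on a finite interval,
with an error term at the right endpoint,
$$
{\cal R}=|h_{xx}|+g\,|h_xh_{xx}|+g'\,|h_x|^3\,.
$$

\begin{lemma}[Lower bound on the dissipation.]\label{lem:main}
There is a constant $C=C(H)$ such that every positive $h\in H^3(0,X)$ with
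$h(0)=H$ and $h_{xx}(0)=r(H)$ satisfies
$$
\int_0^XL\,dx\ge B(s_0)+\frac14\bigl(s_0-p(H)\bigr)^2-C\,{\cal R}(X)\,.
$$
\end{lemma}

\begin{proof}
At $x=0$, Eq.~(\ref{eq:a}) gives $W(0)=gpr-g'p^2(s_0-p)-\frac13g's_0^3$.
Since $gr+g'p^2=p\,(gp)'=p$, this can be written as
\begin{equation}\label{eq:W0}
W(0)=B(s_0)+\tfrac12(s_0-p)^2\,.
\end{equation}
We will twice use the following remark. Suppose that $2^{-8}\le h\le H$,
$h_x\ge0$, and $\sigma>0$ at a point $y$. Let $y'$ be the next zero of
$\sigma$, or $X$ if there is none. On $[y,y']$ the function $h$ increases,
so $h^3g\ge a_0(h(y))^2$ by Lemma~\ref{lem:Q}, and
\begin{equation}\label{eq:rebound}
\int_y^{y'}h^3\sigma_x^2+g\sigma^2\,dx
\ge2a_0(h(y))\int_y^{y'}|\sigma\sigma_x|\,dx
\ge a_0(h(y))\,\sigma(y)^2-C\sigma(X)^2\,.
\end{equation}

Assume first that $s_0\ge0$. Let $x_1\ge0$ be the first point where one of
the following occurs:
$$
\sigma=0\,;\qquad h=2^{-8}\,;\qquad h=1\mbox{ and }s\ge\tfrac73\,;\qquad
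s=0\,;\qquad x=X\,.
$$
On $[0,x_1]$ both $h$ and $s$ decrease. Thus Lemma~\ref{lem:Q} applies, all
terms on the right of Eq.~(\ref{eq:squares}) are nonnegative, and
$\int_0^{x_1}L\ge W(0)-W(x_1)$. In the first three cases $W(x_1)\le0$. In
the fourth, Eq.~(\ref{eq:rebound}) shows that
$\int_{x_1}^XL\ge W(x_1)-C\sigma(X)^2$. In the fifth,
$W(x_1)\le C\sigma(X)^2$. In every case,
\begin{equation}\label{eq:fall}
\int_0^XL\,dx\ge W(0)-C\sigma(X)^2
+\int_0^{x_1}h^3\Bigl(\sigma_x+\frac{a\sigma}{h^3}\Bigr)^2dx\,.
\end{equation}
Drop the last integral. Since $L\ge0$ and $W(0)\le C$, we may then replace
$\sigma(X)^2$ by $\min\{1,\sigma(X)^2\}\le|\sigma(X)|$, and the claim
follows from Eq.~(\ref{eq:W0}).

Now assume that $m=-s_0>0$. Let $x_2$ be the first zero of $h_x$, or $X$ if
there is none, and split $[0,x_2]$ into $I_+=\{h_x\ge m\}$ and
$I_-=\{h_x<m\}$. The initial convex arc lies in $I_+$. By
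Eq.~(\ref{eq:rebound}) with $y=0$, and the same replacement as before, the
first two terms of $L$ contribute at least $a_0(H)r(H)^2-C|\sigma(X)|$ on
$I_+$. We claim that the remaining terms satisfy
\begin{equation}\label{eq:rise}
\int_{I_+}\tfrac13|g''|h_x^4\,dx+\int_{I_-}L\,dx
\ge\tfrac13g'(H)m^3-\tfrac14m^2-{\cal R}(X)\,.
\end{equation}
For $m\le1$ the right hand side is negative, because $g'(H)\le\frac37$. For
$m>1$, consider $V=\frac13g'(h)\min\{h_x,m\}^3$. Almost everywhere on $I_+$
we have $\frac13|g''|h_x^4+V_x\ge0$. On $I_-$, Eq.~(\ref{eq:Z}) and the
bound $g^2\le h$ give
$$
L+V_x=h^3\sigma_x^2-g\,h_x\sigma_x+(g\,h_x\sigma)_x
\ge-\frac{m\,h_x}{4h^2}+(g\,h_x\sigma)_x\,.
$$
The function $g\,h_x\sigma$ is nonpositive at the left end of each component
of $I_-$, and nonnegative at the right end unless that end is $X$.
Integrating over $[0,x_2]$, and using $\int h^{-2}h_x\,dx\le1<m$, we obtain
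Eq.~(\ref{eq:rise}).

With all coefficients evaluated at $H$, we have
$W(0)=a_0r^2+\nu pm+\frac13g'm^3$. Adding the two contributions and using
$\nu<\frac12$, we conclude that
$$
\int_0^XL\,dx\ge W(0)-\tfrac12pm-\tfrac14m^2-C{\cal R}(X)
\ge W(0)-\tfrac14(s_0-p)^2-C{\cal R}(X)\,.
$$
The claim again follows from Eq.~(\ref{eq:W0}).
\end{proof}

We collect these facts in the main result of the section.

\begin{theorem}[Lyapunov functional.]\label{thm:lyap}
The profile $h^*$ is the unique minimizer of $F$ among positive functions
with $h-1\in H^1(0,\infty)$ and $h(0)=H$. Every classical solution of
Eq.~(\ref{eq:PDE}) with $h_\infty=1$ satisfies
\begin{equation}\label{eq:lyap}
\frac d{dt}F(h)=-D(h)\le-\frac14\bigl(h_x(0,t)-h^*_x(0)\bigr)^2\,.
\end{equation}
If a positive function $h\in1+H^4(0,\infty)$ satisfies the boundary
conditions, and if $h>1$, $h_x<0$, and $h_{xx}>0$ on $[0,Y]$, then
\begin{equation}\label{eq:refined}
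D(h)\ge\frac12\bigl(s_0-p(H)\bigr)^2
+\int_0^Yh^3\Bigl(h_{xxx}+\frac{a\,h_{xx}}{h^3}\Bigr)^2dx\,.
\end{equation}
The same holds for every mobility that satisfies Eq.~(\ref{eq:f}).
\end{theorem}

\begin{proof}
If we continue $p$ by $p=-\sqrt{2G}$ for $h<1$, then
$$
F(h)=\frac12\int_0^\infty\bigl(h_x+p(h)\bigr)^2dx+\int_1^Hp(y)\,dy\,,
$$
which proves the first claim. Eq.~(\ref{eq:lyap}) follows from
Lemmas~\ref{lem:id} and~\ref{lem:main}, since ${\cal R}(X)\to0$ as
$X\to\infty$. In the same way, Eqs.~(\ref{eq:W0}) and~(\ref{eq:fall}) give
Eq.~(\ref{eq:refined}).
\end{proof}

\section{Convergence to the Landau--Levich film}\label{sec:conv}

When $h_\infty\ne1$, the functional $F$ is infinite. We repair this by
changing the weight of the entropy, far downstream, so that $h_\infty$
becomes the preferred thickness there. The surface energy and the part of
$G$ that grows linearly are left alone, which keeps the errors small even
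where the film is thick.

Write $G(h)=\kappa_0h+\eta(h)$. By Lemma~\ref{lem:g},
$-\frac23h^{-3/2}\le\eta'<0$ for $h\ge1$. For $h\le\frac12$,
Eq.~(\ref{eq:f}) gives $|\eta'|\le C(1+h/f)$ and $G\ge h^2/(Cf)$. Hence
\begin{equation}\label{eq:eta}
f\,\eta'^2\le C(1+G)\qquad\mbox{for all } h>0\,.
\end{equation}
For $\Lambda>0$, set
$$
G_\Lambda(h)=\kappa_0h+\Lambda\eta(h)-\min_{y>0}\{\kappa_0y+\Lambda\eta(y)\}\ge0\,.
$$
Then $G_1=G$, and $G_\Lambda\ge(G+h)/C-C$ for $\Lambda$ in a compact set.
Assume from now on that $\eps<h_\infty/2$. For
$\Lambda_\infty=\kappa_0/|\eta'(h_\infty)|$, the minimum is attained at
$h_\infty$. Given $R\ge1$, let $\Lambda$ be a smooth monotone function of
$x-t$ that equals $1$ for $x-t\le R$ and $\Lambda_\infty$ for $x-t\ge2R$,
with $|\Lambda_x|\le C/R$. Define
$$
F_R(t)=\int_0^\infty\frac12h_x^2+G_\Lambda(h)\,dx\,,\qquad
J(t)=\int_0^\infty L\,dx\,.
$$

\begin{lemma}[Bound on the modified functional.]\label{lem:FR}
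Let $h$ be a classical solution, with a mobility as in Eq.~(\ref{eq:f}) and
data $h_0\ge\eps$. There are positive constants $K$, $k$, and $R_0$ such
that
$$
F_R(t)\le KR\,,\qquad\int_0^tJ\,dt'\le C(R)\qquad
\mbox{for } R\ge R_0,\ t\le kR^{4/3}\,,
$$
as long as the solution exists. The constants depend only on $H$,
$h_\infty$, and a bound for the quantity in Eq.~(\ref{eq:data}).
\end{lemma}

\begin{proof}
By Eq.~(\ref{eq:data}) we can fix $K$ so that $F_R(0)\le\frac12KR$ for all
$R\ge1$. Consider a time at which $F_R\le KR$. Then $\int h_x^2\le CR$, and
the integral of $h$ over the set where $h$ exceeds a large constant is at
most $CR$. Schwarz' inequality, applied to $(h^{3/2})_x$, gives
$\|h\|_\infty\le CR^{2/3}$. With Eqs.~(\ref{eq:gprop}) and~(\ref{eq:eta}),
it follows that
$$
\int_0^\infty g\,h_x^2\,dx\le CR^{4/3}\,,\qquad
\int_{t+R}^{t+2R}f\eta'^2\,dx\le CR\,.
$$
By Eq.~(\ref{eq:gprop}) we also have the pointwise bound
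$g|h_xh_{xx}|+g'|h_x|^3\le C(g\,h_x^2)^{1/2}L^{1/2}$.

We repeat the proof of Lemma~\ref{lem:id} with
$\mu=\kappa_0+\Lambda\eta'(h)-h_{xx}$. Because $\Lambda_t=-\Lambda_x$, the
explicit time derivative of $G_\Lambda$ combines with $-\mu h_x$ to give the
exact derivative $(\frac12h_x^2-G_\Lambda(h))_x$. The result is
$$
\frac{dF_R}{dt}=-\int_0^\infty L_\Lambda\,dx+B(s_0)
+\int_0^\infty\Lambda_x\,\bigl(\eta'fh_{xxx}-Z\bigr)\,dx\,,
$$
where $L_\Lambda=fh_{xxx}^2+\Lambda\,(g\,h_{xx}^2-\frac13g''h_x^4)$. By the
preceding bounds and Schwarz' inequality, the last integral is at most
$CR^{-1/3}J^{1/2}$. The same bound holds for $\frac1R\int_0^R{\cal R}\,dx$.
Since $L_\Lambda=L$ on $[0,R]$, averaging Lemma~\ref{lem:main} over
$X\in(0,R)$ shows that
$$
D_R:=\int_0^\infty L_\Lambda\,dx-B(s_0)+C_1R^{-1/3}J^{1/2}
\ge\frac14\bigl(s_0-p(H)\bigr)^2
$$
for a suitable constant $C_1$. In particular,
\begin{equation}\label{eq:J}
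J\le C\bigl(1+D_R+|s_0|^3\bigr)\le C(1+D_R)^{3/2}\,.
\end{equation}
For $R\ge R_0$ we conclude that
$$
\frac{dF_R}{dt}\le-D_R+CR^{-1/3}(1+D_R)^{3/4}\le-\frac12D_R+CR^{-1/3}\,.
$$
Thus $F_R$ cannot reach $KR$ before time $kR^{4/3}$, and
$\int D_R\,dt\le CR$ up to that time. Finally,
$s_0^2\le2\|h_x\|_2\|h_{xx}\|_2$ implies that $|s_0|^3\le C(R)J^{3/4}$, so
that $J\le C(R)(1+D_R)$ by the first inequality in Eq.~(\ref{eq:J}).
\end{proof}

We can now construct generalized solutions by the method of Bernis and
Friedman~\cite{BF}. Let $f_\eps$ satisfy Eq.~(\ref{eq:f}) and be a multiple
of $h^4$ near zero. Given $h_0$ as in Eq.~(\ref{eq:data}), choose smooth data
$h_0^\eps\ge\eps$ that agree with $h^*$ near $x=0$ and with $h_\infty$ for
large $x$, such that $h_0^\eps-h_0\to0$ in $H^1$ and the quantity in
Eq.~(\ref{eq:data}) stays bounded. Such data are obtained by smoothing
$\max\{h_0,2\eps\}$.

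The problem with mobility $f_\eps$ and data $h_0^\eps$ has a local classical
solution $h^\eps$. By the Schauder estimates, applied locally to a primitive
of $h^\eps$, it can be continued as long as it stays bounded, uniformly
positive, and uniformly H\"older continuous~\cite{BF,Lunardi,Sol}.
Lemma~\ref{lem:FR} provides these bounds on every finite time interval.
Indeed, it controls $h^\eps$ in $L^\infty$, $h^\eps_x$ in $L^\infty_tL^2_x$,
and $f_\eps h^\eps_{xxx}$ in $L^2_tL^2_x$. As in~\cite[Section~2]{BF}, this
implies
\begin{equation}\label{eq:holder}
|h^\eps(x,t)-h^\eps(x',t')|\le C\bigl(|x-x'|^{1/2}+|t-t'|^{1/8}\bigr)\,,
\end{equation}
uniformly in $\eps$. The lemma also bounds $\int G(h^\eps)$ on unit
intervals. Since $G\ge c_\eps h^{-2}$ near zero, Eq.~(\ref{eq:holder}) gives
a positive lower bound that depends on $\eps$. Hence $h^\eps$ is global.

A {\em generalized solution} is any locally uniform limit $h$ of such
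solutions along a sequence $\eps\to0$. Limits exist by
Eq.~(\ref{eq:holder}). Since $h^\eps_{xx}$ is bounded in $L^2_tL^2_x$, we
may pass to the limit in the equation and obtain
$$
\int_0^\infty\!\!\int_0^\infty h\,(\phi_t+\phi_x)-h_{xx}\,(h^3\phi_x)_x\,dx\,dt=0
$$
for smooth test functions with compact support in $\{x>0,\,t>0\}$. For $t>0$,
the function $h$ is smooth wherever it is positive. This includes a
neighborhood of $x=0$, where it satisfies both boundary conditions.

\begin{theorem}[Selection of the film thickness.]\label{thm:law}
Let $h_\infty>0$, and let $h$ be a generalized solution, or a global
classical solution, of Eq.~(\ref{eq:PDE}) with data satisfying
Eq.~(\ref{eq:data}). Then there is a constant $C$ such that for all $t\ge1$,
$$
\int_0^th_x^2+\min\bigl\{|h-1|,\,|h-1|^2\bigr\}\,dx\le C\,t^{3/4}\,,\qquad
\frac1t\int_0^t|h-1|\,dx\le C\,t^{-1/8}\,.
$$
In the variables of Eq.~(\ref{eq:dim}), the mean of $|h-d|$ over
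$0<x<\omega t$ tends to zero, with $d$ given by Eq.~(\ref{eq:law}).
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:FR} to $h^\eps$, or to the classical solution, with
$R=\max\{R_0,(t/k)^{3/4}\}$. On $[0,t]$ we have $\Lambda=1$, and
$G(h)\ge\min\{|h-1|,|h-1|^2\}/C$. This gives the first bound, which survives
the limit $\eps\to0$ by lower semicontinuity. The second follows from
Schwarz' inequality.
\end{proof}

For $h_\infty=1$ we can say more, because $D$ is small only near $h^*$. To
make this quantitative, let
$$
{\cal L}v=\bigl[(h^*)^3v_{xxx}+(3/h^*-2)\,v\bigr]_x
$$
be the linearization of $[h^3h_{xxx}+h]_x$ at $h^*$. For functions with
$v(0)=v_{xx}(0)=0$, set
\begin{gather*}
q(v)=\int_0^\infty({\cal L}v)\,\bigl(r'(h^*)v-v_{xx}\bigr)\,dx\,,\qquad
\|v\|_*^2=\int_0^\infty v_x^2+r'(h^*)\,v^2\,dx\,,\\
[v]^2=v_x(0)^2+\|v_{xx}\|_{H^1}^2\,.
\end{gather*}
The norm $\|\cdot\|_*$ is equivalent to the $H^1$-norm.

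\begin{lemma}[Coercivity of the dissipation.]\label{lem:coercive}
Let $h_j\in1+H^4(0,\infty)$ be positive functions that satisfy the boundary
conditions. If $D(h_j)\to0$, where the mobility may depend on $j$, then
$\|(h_j-h^*)_{xx}\|_2\to0$. Furthermore, there is a constant $c_0>0$ such
that $q(v)\ge c_0[v]^2$ for all $v\in H^4(0,\infty)$ with $v(0)=v_{xx}(0)=0$.
\end{lemma}

\begin{proof}
By Eq.~(\ref{eq:a}), $h^*$ solves the third order equation
\begin{equation}\label{eq:ODE}
h_{xxx}+\bigl(a_0(h)+a_1(h)h_x\bigr)\frac{h_{xx}}{h^3}=0\,.
\end{equation}
By Lemma~\ref{lem:main}, the Cauchy data of $h_j$ at $x=0$ converge to those
of $h^*$. By Eq.~(\ref{eq:refined}), $h_j$ solves Eq.~(\ref{eq:ODE}) up to an
error that tends to zero in $L^2$, for as long as it is decreasing, convex,
and larger than $1$. Since $h^*$ has these properties strictly, Gronwall's
lemma shows that $h_j\to h^*$ in $H^3(0,Y)$ for every $Y$. On the other hand,
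$$
\int_0^\infty L(h_j)\,dx\ \to\ B(p(H))=\int_0^\infty L(h^*)\,dx\,,
$$
because $D(h^*)=0$. Hence $\int_Y^\infty L(h_j)\to\int_Y^\infty L(h^*)$, which
is small for large $Y$. As $L\ge\frac25h_{xx}^2$, the first claim follows.

Let ${\cal H}$ be the Hilbert space of functions with $v(0)=v_{xx}(0)=0$ and
$[v]<\infty$. Its elements satisfy $|v_x|\le(1+\sqrt x)[v]$. Smooth functions
with bounded support are dense in ${\cal H}$, since cutting off an affine
function at distance $R$ changes it by $O(R^{-1/2})$ in norm. Integration by
parts gives
$$
q(v)=\frac12v_x(0)^2+\int_0^\infty(h^*)^3v_{xxx}^2+v_{xx}^2\,dx+q_1(v)\,,
$$
where $q_1$ is a sum of integrals of products
$\partial_x^iv\,\partial_x^jv$, with $i\le3$ and $j\le1$, against
exponentially decaying coefficients. Thus $q$ extends to ${\cal H}$ as a
compact perturbation of a coercive form, and it suffices to show that
$q(v)>0$ for $v\ne0$.

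By the proof of Lemma~\ref{lem:id}, $D(h)=\int\mu\,[fh_{xxx}+h]_x\,dx$, and
both factors vanish at $h^*$. For smooth $v$ with bounded support, therefore,
$D(h^*+\lambda v)=\lambda^2q(v)+O(\lambda^3)$. Letting $\lambda\to0$ in
Eq.~(\ref{eq:refined}), we obtain
$$
q(v)\ge\frac12v_x(0)^2+\int_0^Y({\cal M}v)^2\,dx\qquad\mbox{for all } Y\,,
$$
where ${\cal M}v=v_{xxx}+\cdots$ is the linearization of Eq.~(\ref{eq:ODE}).
By density this holds on ${\cal H}$. If $q(v)=0$, then ${\cal M}v=0$ with zero
Cauchy data, and $v=0$.
\end{proof}

\begin{theorem}[Global stability.]\label{thm:stab}
Let $h$ be a generalized solution, or a global classical solution, of
Eq.~(\ref{eq:PDE}) with data satisfying Eq.~(\ref{eq:data}) for $h_\infty=1$.
\begin{itemize}
\item As $t\to\infty$, $\|h(\cdot,t)-h^*\|_\infty\to0$. In particular, $h$ is
smooth and uniformly positive after a finite time.
\item There are constants $\beta>0$, depending only on $H$, and $K_1$ such
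that
$$
|h(x,t)-h^*(x)|\le K_1\,e^{\beta(x-t/2)}\qquad\mbox{for all } x,t\ge0\,.
$$
\end{itemize}
\end{theorem}

\begin{proof}
We argue for the approximations $h^\eps$; a classical solution can be treated
directly. By Theorem~\ref{thm:lyap}, $F(h^\eps)\le C$ for all $t$, and
$\int_0^\infty D(h^\eps)\,dt\le C$, uniformly in $\eps$. Hence $h^\eps-h^*$ is
bounded in $H^1$. As at the end of the proof of Lemma~\ref{lem:FR},
$J\le C(1+D)$. It follows that Eq.~(\ref{eq:holder}) holds for all times with
one constant.

Let $\delta>0$. By Lemma~\ref{lem:coercive} and the inequality
$\|v\|_\infty\le C\|v\|_2^{3/4}\|v_{xx}\|_2^{1/4}$, the dissipation
$D(h^\eps)$ has a positive lower bound, independent of $\eps$, at all times
when $\|h^\eps-h^*\|_\infty>\delta$. These times thus form a set of measure at
most $C(\delta)$. By Fatou's lemma, the same is true for $h$. Since
$t\mapsto\|h(\cdot,t)-h^*\|_\infty$ is uniformly continuous, the first claim
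follows.

For large $t$ the equation is uniformly parabolic. By the Schauder estimates
and interpolation, $v=h-h^*$ tends to zero in ${\cal C}^4$. It solves
$v_t+{\cal L}v=N$ with $v(0,t)=v_{xx}(0,t)=0$, where
$$
|N|\le C\,\|v\|_{{\cal C}^4}\,\bigl(|v|+|v_x|\bigr)\,.
$$
Fix a smooth function $\rho$ that vanishes near $x=0$ and equals $x$ for
$x\ge1$, and let $w=e^{-\beta\rho}v$ with $0<\beta\le1$. Then $w$ satisfies the
same boundary conditions, and
$$
w_t+{\cal L}w+\beta w+\beta\,{\cal B}w=e^{-\beta\rho}N\,.
$$
Here ${\cal B}$ is the sum of
$4\partial_x^3+6\beta\partial_x^2+4\beta^2\partial_x+\beta^3$ and a third
order operator with exponentially decaying coefficients, so that
$\|{\cal B}w\|_2\le C([w]+\beta\|w\|_*)$. Multiplying by $r'(h^*)w-w_{xx}$ and
using Lemma~\ref{lem:coercive}, we obtain
$$
\frac12\frac d{dt}\|w\|_*^2\le-c_0[w]^2-\beta\|w\|_*^2
+C\Bigl(\beta[w]+\bigl(\beta^2+\|v\|_{{\cal C}^4}\bigr)\|w\|_*\Bigr)
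\bigl([w]+\|w\|_*\bigr)\,,
$$
with $C$ depending only on $H$. If $\beta$ is small and $t$ is large, the right
hand side is at most $-\frac\beta2\|w\|_*^2$. Thus
$\|w\|_\infty\le Ce^{-\beta t/2}$, which is the second claim.
\end{proof}

Let us return to the cylinder, Eq.~(\ref{eq:cyl}). Let $\kappa$ be the
curvature at the edge of the energy-minimizing drop of~\cite{BCS1}.
Theorem~\ref{thm:law} leads us to conjecture that for every solution of finite
entropy, $\omega^{-2/3}u$ approaches $\kappa_0/\kappa$ on the dry arc of that
drop, as first $t\to\infty$ and then $\omega\to0$. We have not proved this.

One difficulty is that gravity, although negligible for a film of thickness
$\omega^{2/3}$, competes with the drag of the wall at thickness
$\omega^{1/2}$. On a plate it sustains steady films other than that of Landau
and Levich~\cite{BCMOZ,Snoeijer}. The film on the cylinder holds just enough
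mass to form a ridge of the larger height, and a proof of the conjecture would
have to show that such ridges cannot persist next to the meniscus.

\begin{thebibliography}{99}
\small

\bibitem{AHS} J.~Ashmore, A.~E.~Hosoi, and H.~A.~Stone, The effect of surface
tension on rimming flows in a partially filled rotating cylinder,
{\em J. Fluid Mech.} 479 (2003), 65--98.

\bibitem{BCMOZ} E.~S.~Benilov, S.~J.~Chapman, J.~B.~McLeod, J.~R.~Ockendon, and
V.~S.~Zubkov, On liquid films on an inclined plate, {\em J. Fluid Mech.} 663
(2010), 53--69.

\bibitem{BBD} E.~Beretta, M.~Bertsch, and R.~Dal Passo, Nonnegative solutions of
a fourth-order nonlinear degenerate parabolic equation, {\em Arch. Rational
Mech. Anal.} 129 (1995), 175--200.

\bibitem{BF} F.~Bernis and A.~Friedman, Higher order nonlinear degenerate
parabolic equations, {\em J. Differential Equations} 83 (1990), 179--206.

\bibitem{BBDK} A.~L.~Bertozzi, M.~P.~Brenner, T.~F.~Dupont, and L.~P.~Kadanoff,
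Singularities and similarities in interface flows, in {\em Trends and
Perspectives in Applied Mathematics}, Springer, 1994, 155--208.

\bibitem{BP} A.~L.~Bertozzi and M.~Pugh, The lubrication approximation for thin
viscous films: regularity and long-time behavior of weak solutions, {\em Comm.
Pure Appl. Math.} 49 (1996), 85--123.

\bibitem{Breth} F.~P.~Bretherton, The motion of long bubbles in tubes,
{\em J. Fluid Mech.} 10 (1961), 166--188.

\bibitem{BCS1} A.~Burchard, M.~Chugunova, and B.~K.~Stephens, On the
energy-minimizing steady states of a thin film equation, arXiv:1009.4092.

\bibitem{BCS2} A.~Burchard, M.~Chugunova, and B.~K.~Stephens, Convergence to
equilibrium for a thin film equation on a cylindrical surface, arXiv:1011.2108.

\bibitem{CT} J.~A.~Carrillo and G.~Toscani, Long-time asymptotics for strong
solutions of the thin film equation, {\em Comm. Math. Phys.} 225 (2002),
551--571.

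\bibitem{CENV} P.~Constantin, T.~Elgindi, H.~Nguyen, and V.~Vicol, On singularity
formation in a Hele-Shaw model, {\em Comm. Math. Phys.} 363 (2018), 139--171.

\bibitem{GV} A.~Ghosh and J.~J.~L.~Vel\'azquez, A thin film model for meniscus
evolution, arXiv:2301.04181.

\bibitem{GIM} M.~V.~Gnann, S.~Ibrahim, and N.~Masmoudi, Stability of receding
traveling waves for a fourth order degenerate parabolic free boundary problem,
arXiv:1704.06596.

\bibitem{HJ} B.~Hilder and J.~Jansen, Positivity of solutions to the thin-film
equation for $n\ge\frac{87}{38}$, arXiv:2612.22845.

\bibitem{JM} A.~J\"ungel and D.~Matthes, An algorithmic construction of entropies
in higher-order nonlinear PDEs, {\em Nonlinearity} 19 (2006), 633--659.

\bibitem{LL} L.~Landau and B.~Levich, Dragging of a liquid by a moving plate,
{\em Acta Physicochim. URSS} 17 (1942), 42--54.

\bibitem{Lunardi} A.~Lunardi, {\em Analytic Semigroups and Optimal Regularity in
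Parabolic Problems}, Birkh\"auser, 1995.

\bibitem{MM} L.~Modica and S.~Mortola, Un esempio di $\Gamma^-$-convergenza,
{\em Boll. Un. Mat. Ital. B} 14 (1977), 285--299.

\bibitem{Pukh} V.~V.~Pukhnachov, Motion of a liquid film on the surface of a
rotating cylinder in a gravitational field, {\em J. Appl. Mech. Tech. Phys.} 18
(1977), 344--351.

\bibitem{Snoeijer} J.~H.~Snoeijer, J.~Ziegler, B.~Andreotti, M.~Fermigier, and
J.~Eggers, Thick films coating a plate withdrawn from a bath, arXiv:0803.3950.

\bibitem{Sol} V.~A.~Solonnikov, On boundary value problems for linear parabolic
systems of differential equations of general form, {\em Proc. Steklov Inst.
Math.} 83 (1965).

\end{thebibliography}

\end{document}
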